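\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathbb{G}}
\newcommand{\nm}[2]{\langle #1 \mid #2\rangle}
\newcommand{\val}{\mathit{val}}
\newcommand{\run}{\mathit{run}}
\newcommand{\liar}{\mathit{liar}}
\newcommand{\red}{\mathit{red}}

\title{Heuristic Estimators That Cannot Predict Their Errors:\\
Existence and Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A heuristic estimator guesses the value of a mathematical expression in
light of a set of arguments. Christiano, Neyman, and Xu listed six
properties that an estimator should have, and knew of no estimator with all
of them. Christiano, Hilton, Lincoln, Neyman, and Xu added two laws of
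self-prediction, and asked whether these constrain an estimator that is
linear and respects proofs. We give a deterministic polynomial-time
estimator with all eight properties, under explicit readings of the two
that were stated informally. It has no special rule for its own output. We
then show that the two laws put no constraint on the estimates of ordinary
expressions, but become inconsistent once proofs can speak about all sets of
arguments at once.
\end{abstract}

\section{Introduction}

Mathematicians constantly estimate quantities that they cannot compute: the
number of twin primes below a bound, or the fraction of inputs that a
circuit accepts. Ordinary probability describes this practice badly, since
it makes a reasoner certain of every mathematical truth. Christiano, Neyman,
and Xu \cite{CNX} proposed to describe it instead by a \emph{heuristic
estimator}. This is an efficient algorithm $\G$ that takes an expression $Y$
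and a set $\Pi$ of arguments, and returns a best guess $\G(Y\mid\Pi)$. Just
as a proof checker need not find proofs, an estimator need only take account
of the arguments that it is given.

How much of the behavior of a conditional expectation can such an algorithm
keep? Two versions of this question have been left open.
\begin{itemize}
\item Christiano, Neyman, and Xu \cite[Section 4]{CNX} ask for an estimator
with six properties: constant expectations, linearity, respect for proofs,
invariance under repetition and rearrangement, independence of irrelevant
arguments, and the presumption of independence. The last two are stated
informally.
\item Christiano, Hilton, Lincoln, Neyman, and Xu \cite{CHLNX} argue that an
estimator should be unable to predict its own errors. They express this by
two laws, \emph{iterated estimation} and \emph{error orthogonality}. In
their Section 2.2 they observe that one might try to satisfy the laws ``by
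fiat'', with a special case for expressions that mention $\G$. They leave
open whether this can be reconciled with respect for proofs, and whether the
laws constrain the estimators that are linear and respect proofs. What they
want is an estimator that obeys the laws as a consequence of its general
behavior.
\end{itemize}

We start by constructing a deterministic polynomial-time estimator with all
eight properties (Theorem~\ref{thm:main}). It evaluates an expression in the
most plausible world, possible or not, that agrees with the proofs it has
seen. It has one rule for all circuits that call the proof checker: guess
the checker's verdicts, and run the circuit. The two laws are what this rule
yields when the circuit happens to be the estimator's own. They continue to
hold when we add a probability on worlds, so that the estimator has real
uncertainty (Theorem~\ref{thm:prob}). We then show that fiat also works:
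\emph{every} efficient estimator that is linear, correct on constants, and
respects proofs can be made to obey the laws without changing its estimates
of ordinary expressions (Theorem~\ref{thm:patch}). Finally, we show that
three natural strengthenings of the properties are out of reach. We do not
solve the broader problem of \cite{CNX}, that of formalizing all intuitively
valid heuristic arguments while rejecting spurious ones.

The closest earlier result is due to Neyman \cite[Chapter 9]{Ney}, who shows
that versions of linearity and respect for proofs can be met efficiently for
Boolean circuits. We share with that work the idea of solving only the
linear constraints that the given proofs supply. Logical inductors
\cite{GBCST} satisfy laws of self-prediction, but only asymptotically, and
they do not take a set of arguments as input. Our default for products is
the rule of mean propagation discussed in \cite{CNX}. Our worlds are
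impossible worlds in the sense of Hintikka \cite{Hin} and Rantala
\cite{Ran}. As in Halpern and Pucella \cite{HP}, compound terms are treated
as independent primitives, and consistency comes from having one possible
world. The ordering of worlds resembles prioritized circumscription
\cite{Lif}, and its key property is known in nonmonotonic logic as
cumulativity \cite{Gab,KLM}.

\section{The Eight Properties: A Review}\label{sec:review}

The papers \cite{CNX,CHLNX} do not fix a language of expressions. We use one
that leaves the basic quantities and the proof system arbitrary.

\subsection{Expressions and Arguments}

Fix a polynomial-time recognizable set of strings, the \emph{primitives},
each denoting a real number. A primitive might denote a digit of
$\sqrt{101}$, the acceptance probability of a circuit, or the truth value of
a sentence. Expressions and arguments are defined together.
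\begin{itemize}
\item Rational constants and primitives are expressions.
\item If $X$ and $Y$ are expressions and $a,b$ are rational, then $aX+bY$
and $X\cdot Y$ are expressions.
\item An \emph{argument} is a pair $\pi=(X_\pi,s)$. The expression $X_\pi$
is its \emph{claim}, and the string $s$ is a purported proof that
$X_\pi\ge0$.
\item If $\pi_1,\dots,\pi_m$ are arguments ($m\ge 0$) and $C$ is a Boolean
circuit with $m$ inputs, then $C[\pi_1,\dots,\pi_m]$ is an expression,
called a \emph{test}. The output of $C$ is read as a rational number, with
numerator and denominator in binary, and as $0$ if it is ill formed.
\end{itemize}
Expressions are written out in full, as trees. The claims of a test, and
their subexpressions, count as subexpressions of the test.

Fix also a polynomial-time proof checker $V$, and call $\pi$ \emph{valid} if
$V(\pi)=1$. The true value $\val(X)$ of an expression is defined in the
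obvious way, with
\[
\val(C[\pi_1,\dots,\pi_m])=C(V(\pi_1),\dots,V(\pi_m)).
\]
Thus a test is a computation that calls the checker. We assume that $V$ is
sound: if $\pi$ is valid, then $\val(X_\pi)\ge0$. An equation is proved by a
pair of arguments.

Primitives, products, and tests are called \emph{atoms}. An atom is
\emph{exposed} in $X$ if it can be reached from the root of $X$ through
linear combinations alone. For example, $p\cdot q$ and $r$ are exposed in
$2(p\cdot q)+r$, while $p$ is not.

\subsection{The Six Basic Properties}

An \emph{estimator} maps an expression $Y$ and a finite list $\Pi$ of
arguments to a rational number $\G(Y\mid\Pi)$. Four of the properties in
\cite{CNX} are formal.
\begin{description}
\item[Constants.] $\G(c\mid\Pi)=c$.
\item[Linearity.] $\G(aX+bY\mid\Pi)=a\,\G(X\mid\Pi)+b\,\G(Y\mid\Pi)$.
\item[Respect for proofs.] If $\pi\in\Pi$ is valid, then
$\G(X_\pi\mid\Pi)\ge0$.
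\item[Invariance.] $\G(Y\mid\Pi)$ depends only on the set of arguments in
$\Pi$.
\end{description}
From now on we treat $\Pi$ as a set. The other two properties say that an
irrelevant argument changes nothing, and that a product is estimated by the
product of the estimates unless the arguments give a reason to do otherwise.
The following formal readings are ours. An argument can be irrelevant by
being about something else, or by telling the estimator only what it already
expects.
\begin{description}
\item[Independence of irrelevant arguments.]
$\G(Y\mid\Pi\cup\Sigma)=\G(Y\mid\Pi)$ whenever
\begin{itemize}
\item[(i)] no atom exposed in a claim of $\Sigma$ is a subexpression of $Y$
or of a claim of $\Pi$; or
\item[(ii)] $\G(X_\pi\mid\Pi)\ge0$ for all $\pi\in\Sigma$.
\end{itemize}
\item[Presumption of independence.] Suppose that $X\cdot Y$ is not exposed
in any claim of $\Pi_0\subseteq\Pi$, and that $\G(X_\pi\mid\Pi_0)\ge0$ for
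all $\pi\in\Pi-\Pi_0$. Then
$\G(X\cdot Y\mid\Pi)=\G(X\mid\Pi)\,\G(Y\mid\Pi)$.
\end{description}
In particular, the product rule must hold if no claim exposes the product.
Some exceptions to the rule have to be allowed; see
Proposition~\ref{prop:collision}.

\subsection{The Two Laws of Self-Prediction}

The laws of \cite{CHLNX} apply an estimator to its own output. We write
$\nm{Y}{\Pi}$ for the \emph{expression} that describes the computation of
the number $\G(Y\mid\Pi)$.
\begin{description}
\item[Iterated estimation.] If $\Pi'\subseteq\Pi$, then
$\G(\nm{Y}{\Pi}\mid\Pi')=\G(Y\mid\Pi')$.
\item[Error orthogonality.] If $\Pi_1,\Pi_2\subseteq\Pi$, then
$\G\bigl((Y-\nm{Y}{\Pi})\cdot\nm{X}{\Pi_1}\bigm|\Pi_2\bigr)=0$.
\end{description}

The estimators of Sections~\ref{sec:worlds} and~\ref{sec:prob} first check
their arguments and then use only the claims and the verdicts. That is,
\[
\G(Y\mid\Pi)=F(Y,\Gamma,R),
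\]
where $\Gamma$ is the set of claims of the valid arguments in $\Pi$, $R$ is
the set of claims of the invalid ones, and $F$ is a polynomial-time
algorithm defined on all inputs. For such an estimator the computation is
already an expression of our language. List $\Pi$ in lexicographic order as
$\pi_1,\dots,\pi_m$, and compile $F$ in the standard way into a circuit $C$
with
\[
C(b_1,\dots,b_m)=F\bigl(Y,\{X_{\pi_i}:b_i=1\},\{X_{\pi_i}:b_i=0\}\bigr).
\]
We take $\nm{Y}{\Pi}=C[\pi_1,\dots,\pi_m]$. This expression can be written
down in time polynomial in the length of $Y$ and $\Pi$, and its true value
is $\G(Y\mid\Pi)$. Nothing in it marks it as being about $\G$. A second way
of writing $\nm{Y}{\Pi}$, which works for every program, is used in
Section~\ref{sec:limits}.

\section{Most Plausible Worlds}\label{sec:worlds}

A \emph{world} is a function $w$ from expressions to reals such that
$w(c)=c$ and $w(aX+bY)=aw(X)+bw(Y)$. It is determined by its values on
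atoms, and these are arbitrary. The function $\val$ is a world. All other
worlds are impossible: they get a digit wrong, or multiply incorrectly, or
misreport a computation. A world \emph{satisfies} a set $\Gamma$ of
expressions if $w(X)\ge0$ for all $X\in\Gamma$, and $\Gamma$ is
\emph{consistent} if some world satisfies it. The claims of valid arguments
are always consistent, because $\val$ satisfies them.

The construction has two parameters, both arbitrary polynomial-time
functions on primitives. The \emph{profile} $\mu$ gives a rational first
guess $\mu(p)$. The \emph{degree} $\deg p$ is a positive integer, output in
unary; guesses of higher degree are given up first. Extend the degree to all
expressions by
\begin{gather*}
\deg c=1,\qquad \deg(aX+bY)=1+\max(\deg X,\deg Y),\\
\deg(X\cdot Y)=\deg X+\deg Y,\qquad
\deg C[\pi_1,\dots,\pi_m]=1+\max_i\deg X_{\pi_i},
\end{gather*}
where an empty maximum is $0$. A proper subexpression has strictly smaller
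degree, and the degree of an expression is polynomial in its length.

Each atom $A$ has a \emph{default} $\delta_w(A)$ in a world $w$:
\begin{itemize}
\item $\delta_w(p)=\mu(p)$;
\item $\delta_w(X\cdot Y)=w(X)\,w(Y)$;
\item $\delta_w(C[\pi_1,\dots,\pi_m])=C(b_1,\dots,b_m)$, where $b_i=1$ iff
$w(X_{\pi_i})\ge0$.
\end{itemize}
The last clause does not check the proofs. It guesses that a proof goes
through exactly when its conclusion holds in $w$. It uses $C$ only by
running it once.

The default of an atom depends only on the values of atoms of smaller
degree. Define the \emph{surprise} of $w$ to be the sequence
$s(w)=(s_1(w),s_2(w),\dots)$, where
\[
s_d(w)=\sum_{\text{atoms $A$ of degree $d$}}\bigl(w(A)-\delta_w(A)\bigr)^2
\in[0,\infty].
\]
We compare these sequences lexicographically.

\begin{proposition}\label{prop:exists}
Let $\Gamma$ be finite and consistent. There is a world $w_\Gamma$
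satisfying $\Gamma$ whose surprise is strictly less than that of every other
world satisfying $\Gamma$. It gives the default value to every atom that is
not exposed in a member of $\Gamma$.
\end{proposition}

\begin{proof}
We fix the values of atoms one degree at a time. Let $W_{d-1}$ be the set of
worlds that satisfy $\Gamma$ and take the values fixed so far, on the atoms
of degree less than $d$. Suppose inductively that it is nonempty. The
default of each atom of degree $d$ is constant on $W_{d-1}$.

An atom of degree $d$ that is not exposed in $\Gamma$ is unconstrained, so a
minimizer of $s_d$ on $W_{d-1}$ must give it its default. Let $x$ be the
finite vector of values of the exposed atoms of degree $d$, let $\delta$ be
the vector of their defaults, and let $z$ be the vector of values of the
exposed atoms of higher degree. What remains is the problem
\begin{equation}\label{eq:qp}
\text{minimize }\|x-\delta\|^2\quad\text{subject to}\quad Kx+Lz\ge r,
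\end{equation}
where the constraints express $\Gamma$, with the values already fixed moved
into $r$. The feasible vectors $x$ form the projection of a nonempty
polyhedron, which is closed and convex. So there is a unique optimal $x$. We
fix these values, and $W_d$ is then nonempty.

Let $w_\Gamma$ be the resulting world. It satisfies $\Gamma$, since $W_d$ is
nonempty for $d$ exceeding all degrees in $\Gamma$. Suppose that $w\ne
w_\Gamma$ also satisfies $\Gamma$, and let $d$ be the least degree of an
atom on which they differ. Both lie in $W_{d-1}$, and $s_e(w)=s_e(w_\Gamma)$
for $e<d$. By the uniqueness above, $s_d(w)>s_d(w_\Gamma)$.
\end{proof}

The next result says that $w_\Gamma$ changes only when it has to, and only
where it has to.

\begin{proposition}\label{prop:stable}
Let $\Gamma\subseteq\Gamma'$ be finite and consistent.
\begin{itemize}
\item[(a)] If $w_\Gamma$ satisfies $\Gamma'$, then $w_{\Gamma'}=w_\Gamma$.
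\item[(b)] Let $S\supseteq\Gamma$ be closed under subexpressions. If no atom
exposed in $\Gamma'-\Gamma$ belongs to $S$, then $w_{\Gamma'}$ and
$w_\Gamma$ agree on $S$.
\end{itemize}
\end{proposition}

\begin{proof}
For (a), every world that satisfies $\Gamma'$ satisfies $\Gamma$, and
$w_\Gamma$ is the least surprising of the latter.

For (b), suppose that the two worlds agree on the members of $S$ of degree
less than $d$. Then the atoms in $S$ of degree $d$ have the same defaults in
both. The constraints in $\Gamma$ involve only atoms in $S$, those in
$\Gamma'-\Gamma$ involve only atoms outside $S$, and $s_d$ is a sum over
atoms. So the minimization at degree $d$ splits into two independent
problems, and the one for $S$ is the same for $\Gamma'$ as for $\Gamma$. The
worlds therefore agree on the atoms in $S$ of degree $d$, and hence on all
members of $S$ of degree $d$.
\end{proof}

To compute $w_\Gamma$ we use the theorem of Kozlov, Tarasov, and Khachiyan
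\cite{KTK}: given a feasible convex quadratic program with rational data
whose objective is bounded below, an exact optimal solution can be found in
time polynomial in the bit length of the data. This is not quite enough,
since the output of one program is multiplied and fed into the next. The
degrees are what keep the numbers short.

\begin{proposition}\label{prop:poly}
Given $Y$ and a finite set $\Gamma$, we can decide in polynomial time
whether $\Gamma$ is consistent, and if so compute $w_\Gamma(Y)$, which is
rational.
\end{proposition}

\begin{proof}
Let $n$ be the length of the input, and let $S$ be the set of subexpressions
of $Y$ and of members of $\Gamma$. Expand each member of $\Gamma$ as an
affine function of its exposed atoms, and clear denominators. This gives a
system of linear inequalities with integer coefficients of polynomial
length, so consistency can be decided by linear programming.

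Suppose that $\Gamma$ is consistent, and write $w=w_\Gamma$. We compute $w$
on $S$ in order of degree, as in the proof of Proposition~\ref{prop:exists}.
There are polynomially many stages. Each evaluates some sums, products, and
circuits, and solves one instance of (\ref{eq:qp}). So it suffices to show
that $w(X)$ is a rational number of polynomial length for all $X\in S$.

Consider stage $d$. Let $(x^*,z^*)$ be optimal for (\ref{eq:qp}), and let
$I$ be the set of constraints that are tight there. By convexity,
$(x^*,z^*)$ also minimizes $\|x-\delta\|^2$ on the affine space
$K_Ix+L_Iz=r_I$. Hence the linear system
\[
x-K_I^{T}\lambda=\delta,\qquad L_I^{T}\lambda=0,\qquad K_Ix+L_Iz=r_I
\]
in the unknowns $x,z,\lambda$ has a solution. Every solution is a minimizer
on that affine space, so every solution has $x=x^*$. The matrix of the
system has polynomial size and integer entries of polynomial length. Apply
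Cramer's rule to a maximal nonsingular square submatrix, setting the other
unknowns to $0$. We find an $M=2^{\mathrm{poly}(n)}$, independent of $d$,
and a positive integer $\Delta_d\le M$ with the following property.
\begin{itemize}
\item[$(*)$] For each atom $A\in S$ of degree $d$, the number $\Delta_dw(A)$
is an integer combination of $1$, the defaults of the atoms in $S$ of degree
$d$, and the values of the atoms in $S$ of smaller degree. The absolute
values of the coefficients sum to at most $M$.
\end{itemize}
(If $A$ is not exposed in $\Gamma$, then $w(A)=\delta_w(A)$ and $(*)$ is
trivial.)

Now consider the constants and coefficients that appear in $S$, together
with the defaults of the primitives and tests in $S$. These are polynomially
many rationals of polynomial length. Let $q$ be the product of their
denominators, and let $B\ge1$ be a bound of polynomial length on their
absolute values. Put $Q_d=q\Delta_1\cdots\Delta_d$ and $H=2BM$. We claim
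that if $X\in S$ has degree $d$, then
\[
Q_d^{\,d}\,w(X)\text{ is an integer}\qquad\text{and}\qquad
|w(X)|\le H^{d^2}.
\]
We argue by induction on $d$. The claim is clear for constants. If $X$ is a
linear combination, its two parts have degree at most $d-1$. So
$qQ_{d-1}^{\,d-1}w(X)$ is an integer, and $|w(X)|\le 2BH^{(d-1)^2}$, as
required.

Suppose that $X$ is an atom. Each number combined in $(*)$ becomes an
integer when multiplied by $Q_{d-1}^{\,d}$, and has absolute value at most
$BH^{d^2-1}$. The only case that needs comment is the default of a product.
Its factors have degrees $d_1,d_2\ge1$ with $d_1+d_2=d$, so the exponents of
$Q_{d-1}$ add up to $d$, and $d_1^2+d_2^2\le d^2-2$. It follows from $(*)$
that $\Delta_dQ_{d-1}^{\,d}w(X)$ is an integer, and that
$|w(X)|\le MBH^{d^2-1}\le H^{d^2}$. This proves the claim. Since $d$,
$\log Q_d$, and $\log H$ are polynomial in $n$, we are done.
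\end{proof}

We can now define the estimator. Let $F(Y,\Gamma,R)=w_\Gamma(Y)$ if $\Gamma$
is consistent, and $0$ otherwise. Writing $\Gamma(\Pi)$ for the set of
claims of the valid arguments in $\Pi$, we have
\[
\G(Y\mid\Pi)=w_{\Gamma(\Pi)}(Y).
\]
There is no circularity here. The algorithm $F$ is defined for all circuits,
with no reference to those that are later compiled from it.

\begin{theorem}\label{thm:main}
For every choice of primitives, sound proof checker, profile, and degrees,
$\G$ runs in deterministic polynomial time and has all eight properties of
Section~\ref{sec:review}.
\end{theorem}

\begin{proof}
The running time follows from Proposition~\ref{prop:poly}. Constants,
linearity, and respect for proofs hold because $w_{\Gamma(\Pi)}$ is a world
that satisfies $\Gamma(\Pi)$. Invariance is immediate.

Case (ii) of the independence of irrelevant arguments is
Proposition~\ref{prop:stable}(a). Case (i) is
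Proposition~\ref{prop:stable}(b), where $S$ consists of the subexpressions
of $Y$ and of the claims of $\Pi$. For the presumption of independence, case
(ii) shows that $\Pi$ and $\Pi_0$ give the same estimates. The atom
$X\cdot Y$ is not exposed in $\Gamma(\Pi_0)$, so it has its default value by
Proposition~\ref{prop:exists}.

For iterated estimation, let $\Pi'\subseteq\Pi$ and $w=w_{\Gamma(\Pi')}$.
Every claim of $\Pi'$ is a proper subexpression of the test $\nm{Y}{\Pi}$,
so that test is not exposed in any of them. It therefore has its default
value in $w$. That value is obtained by running the circuit on the guessed
verdicts, so
\[
w(\nm{Y}{\Pi})=w_{\Gamma'}(Y),\qquad\text{where }
\Gamma'=\{X_\pi:\pi\in\Pi,\ w(X_\pi)\ge0\}.
\]
Here $\Gamma'$ is consistent because $w$ satisfies it, and $\Gamma'$
contains $\Gamma(\Pi')$ because $w$ satisfies $\Gamma(\Pi')$. By
Proposition~\ref{prop:stable}(a), $w_{\Gamma'}=w$. Thus
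$w(\nm{Y}{\Pi})=w(Y)$, as desired.

For error orthogonality, let $w=w_{\Gamma(\Pi_2)}$. The product
$(Y-\nm{Y}{\Pi})\cdot\nm{X}{\Pi_1}$ has every claim of $\Pi_2$ as a proper
subexpression, so it too has its default value in $w$. By iterated
estimation, its first factor has value $0$ in $w$.
\end{proof}

The proof shows where the laws come from. The estimator imagines checking
the remaining arguments, expects to accept just those whose conclusions it
already believes, and simulates itself. Such arguments do not move it. Had
we chosen the worlds $w_\Gamma$ in a way that violated
Proposition~\ref{prop:stable}(a), the same rule for tests could have
predicted a change.

\section{Adding Probability}\label{sec:prob}

The estimator of Theorem~\ref{thm:main} believes in a single world, so by
default it expects to make no error at all. We now show that the laws do not
depend on this. Fix profiles $\mu^1,\dots,\mu^k$, with positive rational
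probabilities $\alpha_1,\dots,\alpha_k$ and a common degree function. Let
$w^j_\Gamma$ be the world of Proposition~\ref{prop:exists} for the profile
$\mu^j$. We condition on the profiles that accommodate $\Gamma$ best, much
as in a lexicographic probability system \cite{BBD}.

The \emph{deviation} of a world $w$ is the function
$A\mapsto w(A)-\delta_w(A)$ on atoms. The deviation of $w^j_\Gamma$,
computed with $\mu^j$, is zero outside the atoms exposed in $\Gamma$. We
order finitely supported deviations by their values at the first atom, in
length-lexicographic order, where they differ. The \emph{rank} of $j$ given
$\Gamma$ is the pair consisting of the surprise and the deviation of
$w^j_\Gamma$. Ranks are compared first by surprise and then by deviation.
Let $J(\Gamma)$ be the set of indices of least rank. Note that the worlds
$w^j_\Gamma$ with $j\in J(\Gamma)$ all have the same deviation.

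\begin{proposition}\label{prop:rank}
Let $\Gamma\subseteq\Gamma'$ be finite and consistent, and suppose that
$w^j_\Gamma$ satisfies $\Gamma'$ for some $j\in J(\Gamma)$. Then
\[
J(\Gamma')=\{i\in J(\Gamma): w^i_\Gamma\text{ satisfies }\Gamma'\},
\]
and $w^i_{\Gamma'}=w^i_\Gamma$ for all $i\in J(\Gamma')$.
\end{proposition}

\begin{proof}
If $w^i_\Gamma$ satisfies $\Gamma'$, then $w^i_{\Gamma'}=w^i_\Gamma$ by
Proposition~\ref{prop:stable}(a), and the rank of $i$ is unchanged.
Otherwise $w^i_{\Gamma'}$ is a different world satisfying $\Gamma$, and the
rank of $i$ strictly increases by Proposition~\ref{prop:exists}. The index
$j$ keeps the least rank, so the result follows.
\end{proof}

We also let the estimator treat a rejected proof as evidence against its
claim, whenever it can. Let $J(\Gamma,R)$ consist of those $j\in J(\Gamma)$
such that $w^j_\Gamma(X)<0$ for all $X\in R$. If there are none, let
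$J(\Gamma,R)=J(\Gamma)$. Define
\[
F(Y,\Gamma,R)=\frac{\sum_{j\in J(\Gamma,R)}\alpha_j\,w^j_\Gamma(Y)}
{\sum_{j\in J(\Gamma,R)}\alpha_j}
\]
if $\Gamma$ is consistent, and $F(Y,\Gamma,R)=0$ otherwise. Let $\G_\alpha$
be the resulting estimator, with $\nm{Y}{\Pi}$ compiled from this $F$. For
$k=1$ it is the estimator of Section~\ref{sec:worlds}.

\begin{theorem}\label{thm:prob}
The estimator $\G_\alpha$ runs in deterministic polynomial time and
satisfies constants, linearity, respect for proofs, invariance, iterated
estimation, and error orthogonality. If all arguments in $\Pi$ are valid and
some $w^j_\emptyset$ satisfies their claims, then $\G_\alpha(Y\mid\Pi)$ is
the expectation of $w^j_\emptyset(Y)$ under $\alpha$, conditional on
$w^j_\emptyset$ satisfying those claims.
\end{theorem}

\begin{proof}
The worlds and ranks can be computed by Proposition~\ref{prop:poly}. The
first four properties hold because $\G_\alpha$ averages worlds that satisfy
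$\Gamma(\Pi)$. The last statement is Proposition~\ref{prop:rank} with
$\Gamma=\emptyset$, since all indices have the same rank given $\emptyset$.

For the two laws, let $\Pi'\subseteq\Pi$. Let $\Gamma$ and $R$ be the claims
of the valid and invalid arguments in $\Pi'$, and write $w^j=w^j_\Gamma$.
Partition $J(\Gamma)$ into \emph{cells}, putting $i$ and $j$ together if
$w^i$ and $w^j$ satisfy the same claims of $\Pi$. Since $R$ consists of
claims of $\Pi$, the set $J(\Gamma,R)$ is a union of cells.

Fix $j\in J(\Gamma)$. Let $\Gamma_j$ be the set of claims of $\Pi$ that
$w^j$ satisfies, and let $R_j$ be the set of the others. As before,
$\nm{Y}{\Pi}$ is not exposed in $\Gamma$, so
$w^j(\nm{Y}{\Pi})=F(Y,\Gamma_j,R_j)$. Apply Proposition~\ref{prop:rank} to
$\Gamma\subseteq\Gamma_j$. It shows that $J(\Gamma_j)$ consists of those
$i\in J(\Gamma)$ for which $w^i$ satisfies $\Gamma_j$, and that their worlds
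are unchanged. Those for which $w^i$ is also negative on $R_j$ form exactly
the cell of $j$, which is nonempty. Hence $w^j(\nm{Y}{\Pi})$ is the
$\alpha$-weighted average of $w^i(Y)$ over the cell of $j$. Consequently,
for every cell $E$,
\begin{equation}\label{eq:cell}
\sum_{j\in E}\alpha_j\,w^j(Y-\nm{Y}{\Pi})=0.
\end{equation}
Summing over the cells in $J(\Gamma,R)$ gives iterated estimation.

For error orthogonality, take $\Pi'=\Pi_2$. The product is not exposed in
$\Gamma$, so its value in $w^j$ is
$w^j(Y-\nm{Y}{\Pi})\,w^j(\nm{X}{\Pi_1})$. The second factor is its default
plus its deviation. The default depends only on which claims of
$\Pi_1\subseteq\Pi$ hold in $w^j$, so it is constant on each cell. The
deviation need not be zero, since an argument in $\Pi_2$ may mention
$\nm{X}{\Pi_1}$. But it is the same for all $j\in J(\Gamma)$. Thus the
second factor is constant on each cell, and the result follows from
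(\ref{eq:cell}).
\end{proof}

We do not claim the two informal properties for $\G_\alpha$. The prior
$\alpha$ may itself correlate different primitives.

\section{What the Laws Constrain}\label{sec:limits}

We now turn to arbitrary estimators. These may use the second component of
an argument in any way they like, so an argument need not be a proof. In
this section we assume that for each program $e$, expression $Y$, and set
$\Pi$, there is a primitive $\run(e,Y,\Pi)$, a string containing $e$, $Y$,
and $\Pi$ verbatim. It denotes the output of $e$ on $(Y,\Pi)$, or $0$ if $e$
does not halt with a rational output. For the estimator computed by $e$ we
take $\nm{Y}{\Pi}=\run(e,Y,\Pi)$.

\subsection{Ordinary Estimates Are Not Constrained}

The next result answers the question of \cite[Section 2.2]{CHLNX}.

\begin{theorem}\label{thm:patch}
Let $\G_0$ be a polynomial-time estimator that satisfies constants,
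linearity, respect for proofs, and invariance. There is a polynomial-time
estimator $\G$, computed by a program $e$, that satisfies these four
properties, iterated estimation, and error orthogonality, and has
$\G(Y\mid\Pi)=\G_0(Y\mid\Pi)$ whenever no primitive of the form
$\run(e,\cdot,\cdot)$ occurs in $Y$.
\end{theorem}

\begin{proof}
Given $e$ and $\Pi'$, define a map $\red$ on expressions by recursion on
length:
\begin{itemize}
\item $\red(aX+bY)=a\,\red(X)+b\,\red(Y)$;
\item $\red(\run(e,Y,\Pi))=\red(Y)$ if $\Pi\supseteq\Pi'$;
\item $\red\bigl((Y-\run(e,Y,\Pi))\cdot Z\bigr)=0$ if $\Pi\supseteq\Pi'$;
\item $\red(X)=X$ in all other cases.
\end{itemize}
The recursive calls are on disjoint substrings, so $\red$ is computable in
polynomial time. By Kleene's recursion theorem \cite{Rog}, there is a
program $e$ that on input $(Y,\Pi')$ obtains its own text and returns
$\G_0(\red(Y)\mid\Pi')$. It runs in polynomial time. Let $\G$ be the
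estimator that it computes.

Constants, linearity, and invariance are inherited from $\G_0$. The second
and third clauses give the two laws. If no $\run(e,\cdot,\cdot)$ occurs in
$Y$, then $\red(Y)=Y$. It remains to check respect for proofs. Let
$\pi\in\Pi'$ be valid. A primitive $\run(e,Y,\Pi)$ with $\Pi\supseteq\Pi'$
contains $X_\pi$ as a proper substring, so it cannot occur in $X_\pi$. Hence
$\red(X_\pi)=X_\pi$, and $\G(X_\pi\mid\Pi')=\G_0(X_\pi\mid\Pi')\ge0$.
\end{proof}

\subsection{Three Things That Cannot Be Added}

For the remaining results, suppose that $V$ checks proofs in a sound theory
containing Peano arithmetic, and that the primitives mentioned below are
available with their natural definitions.

All three of our constructions use the fact that an argument spells out its
claim, and so cannot mention a set to which it belongs. A universally
quantified proof escapes this restriction. Say that $\G$ \emph{respects
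general proofs} if the following holds. Let $X(\Pi)$ be the expression
obtained by inserting $\Pi$ into a fixed template, and suppose that the
theory proves that $X(\Pi)\ge0$ for all $\Pi$. Then there is an argument
$\rho$ such that $\G(X(\Pi)\mid\Pi')\ge0$ for all $\Pi$ and all
$\Pi'\ni\rho$. The next result adapts the familiar use of the liar against
exact probabilistic introspection (see \cite{CYHB}).

\begin{proposition}\label{prop:liar}
No computable estimator satisfies constants, linearity, iterated estimation,
and respect for general proofs.
\end{proposition}

\begin{proof}
Let $e$ compute such an estimator $\G$. Let $\liar(e,\Pi)$ be a primitive
whose value is $1+\val(\run(e,\liar(e,\Pi),\Pi))$. This is well defined,
since $e$ is run on the string $\liar(e,\Pi)$ and not on its value. Put
\[
X(\Pi)=\liar(e,\Pi)-\run(e,\liar(e,\Pi),\Pi)-1.
\]
It follows from the definitions that $X(\Pi)\ge0$ for all $\Pi$. Let $\rho$
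be the corresponding argument, and take $\Pi=\{\rho\}$. Then
$\G(X(\Pi)\mid\Pi)\ge0$. But constants, linearity, and iterated estimation
give $\G(X(\Pi)\mid\Pi)=-1$.
\end{proof}

It may seem odd that our estimator guesses the verdicts in a test, when it
could compute them in polynomial time. Some ignorance of this kind is
forced. Without it, iterated estimation implies logical omniscience.

\begin{proposition}\label{prop:omniscience}
However $\nm{Y}{\Pi}$ is written, no computable estimator satisfies
constants, linearity, respect for proofs, and iterated estimation, together
with $\G(\nm{Y}{\Pi}\mid\emptyset)=\G(Y\mid\Pi)$ for all $Y$ and $\Pi$.
\end{proposition}

\begin{proof}
Such an estimator has $\G(Y\mid\emptyset)=\G(Y\mid\Pi)$ for all $\Pi$. So
$\G(Y\mid\emptyset)\ge0$ whenever $Y\ge0$ is provable. Let $1_\varphi$ be a
primitive denoting the truth value of the arithmetic sentence $\varphi$.
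Then $\G(1_\varphi\mid\emptyset)\ge1$ if Peano arithmetic proves $\varphi$,
and $\G(1_\varphi\mid\emptyset)\le0$ if it refutes $\varphi$. This is
impossible, since the provable and the refutable sentences are recursively
inseparable \cite{Rog}.
\end{proof}

Finally, the true world multiplies correctly and satisfies every valid
claim. So we might hope to drop the exceptions from the presumption of
independence. This would rule out collision-resistant hash functions.

\begin{proposition}\label{prop:collision}
Suppose that a polynomial-time estimator satisfies constants, linearity, and
respect for proofs, and that $\G(X\cdot Y\mid\Pi)=\G(X\mid\Pi)\G(Y\mid\Pi)$
for all $X$, $Y$, and $\Pi$. Then, given a circuit
$h:\{0,1\}^{n+1}\to\{0,1\}^n$, we can find $x\ne y$ with $h(x)=h(y)$ in
polynomial time.
\end{proposition}

\begin{proof}
Let $D$ be a circuit of NAND gates that accepts $(x,y)$ iff $x\ne y$ and
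$h(x)=h(y)$. For each wire $u$, let $p_u$ be a primitive denoting the bit on
$u$ when $D$ is run on its lexicographically first accepted input. Peano
arithmetic proves, once and for all, that circuits $D$ of this form accept
some input. By instantiation we can write down in polynomial time proofs of
the following equations: $p_u\cdot p_u=p_u$ for each wire;
$p_t=1-p_u\cdot p_v$ for each gate with inputs $u,v$ and output $t$; and
$p_o=1$ for the output wire. Let $\Pi$ consist of these proofs. The numbers
$\G(p_u\mid\Pi)$ satisfy the same equations. They are therefore the bits of
an accepting run of $D$, and the input wires give a collision.
\end{proof}

\section{Using the Estimators}

We illustrate how the estimators behave, starting with the running example
of \cite{CHLNX}.

\begin{example}
Let $Y$ be the sum of twenty primitives, denoting the sixth decimal digits
of $\sqrt{101},\dots,\sqrt{120}$. Give each the first guess $4.5$ and degree
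$1$. With no arguments, the estimator of Theorem~\ref{thm:main} returns
$90$. Given a proof that the first digit is $5$, it returns $90.5$. Given
proofs of all twenty digits, it returns the true value. These are the
answers asked for in \cite{CHLNX}.

The degrees matter when a proof equates two descriptions of one quantity.
Suppose that $Y$ is instead a single primitive of degree $2$, and that $\Pi$
also proves that $Y$ is the sum of the digits. Then the first guess for $Y$
gives way, and we get the same three answers. In general, a quantity should
have higher degree than the expressions that will be used to analyze it.
\end{example}

\begin{example}
The estimator does not assume that other programs share its stability. Let
$p$ have first guess $4.5$, and let $\pi_1$ and $\pi_2$ claim that $p\ge0$
and $p\le20$. Let $C$ describe a rival that announces the midpoint of the
proved bounds. Then $\G(C[\pi_1,\pi_2]\mid\emptyset)=10$, while
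$\G(\nm{p}{\{\pi_1,\pi_2\}}\mid\emptyset)=4.5$. Both numbers come from the
same rule, applied to two different circuits.
\end{example}

\begin{example}
A single world responds to a bound by moving as little as possible. If a
digit $p$ is proved to lie between $5$ and $8$, its estimate goes from $4.5$
to $5$. With ten equally likely profiles, giving $p$ the values $0,\dots,9$,
the estimator of Theorem~\ref{thm:prob} returns $6.5$ instead.

Now let $\Pi$ consist of proofs that $p\ge5$ and $p\le5$. With no arguments,
this estimator expects $\nm{p}{\Pi}$ to be $2$, $5$, or $7.5$, with
probabilities $0.5$, $0.1$, and $0.4$. The mean is $4.5$, as iterated
estimation requires. Moreover,
\[
\G_\alpha\bigl((p-\nm{p}{\Pi})\cdot\nm{p}{\Pi}\bigm|\emptyset\bigr)=0,
\qquad
\G_\alpha\bigl((p-\nm{p}{\emptyset})\cdot\nm{p}{\Pi}\bigm|\emptyset\bigr)
=6.75.
\]
So the estimator expects the arguments to be correlated with its present
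error, but not with the error that remains after reading them. This is the
contrast drawn in \cite[Example 2.5]{CHLNX}.
\end{example}

\section{Conclusion}

The coherence properties proposed for heuristic estimators, with the two
informal ones read as in Section~\ref{sec:review}, can all be satisfied
exactly and in polynomial time. The laws of self-prediction need no special
case. They follow from a general rule for guessing the outcome of a
computation, together with a way of choosing worlds that is not disturbed by
expected news.

The same laws are of no help in choosing among estimators. By
Theorem~\ref{thm:patch}, they exclude no assignment of estimates to ordinary
expressions that the four formal properties allow. On the other hand, they
fail outright if an estimator must respect universally quantified proofs
about itself.

Our estimators take proofs as their only arguments, and their heuristic
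content lies in the defaults. Which defeasible arguments should be allowed
to revise those defaults is the main problem of \cite{CNX}, and it remains
open.

\end{document}
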